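\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage[left=2.5cm,top=2.5cm,right=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[Bi-orthogonal generators from resultants]{Compactly supported bi-orthogonal generators from resultants.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study shift-invariant subspaces of $L^2(\R^n)$ that admit compactly supported dual frame generators. R\o ysland deduced from Swan's theorem on projective modules that these generators can be replaced by compactly supported bi-orthogonal ones. We give a short, self-contained proof that assumes neither Swan's theorem nor the Quillen--Suslin theorem. The main step is a resultant computation with the maximal minors of one matrix of rational functions. It requires no syzygies, no local rings and no induction on the number of variables.
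\end{abstract}

\maketitle

\section{Introduction.}
Spaces spanned by the integer translates of finitely many functions are a basic tool in approximation and wavelet theory. In computations, both the generators and the functions that produce the coefficients should have compact support, since all expansions are then local. Compactly supported dual frames give such expansions, but they may be redundant. Bi-orthogonal frames have no redundancy, and one would like to pass to these without losing compact support.

R\o ysland proved that this can always be done, see \cite[Theorem 4.2]{Roy}. Working with module frames, in the spirit of Packer and Rieffel \cite{PR}, he showed that the generators span a projective module over the Laurent polynomials. He then quoted Swan's theorem \cite{Swan} that such a module is free. Nearly all of the difficulty lies in this last step.

Swan's theorem is the Laurent analogue of the theorem of Quillen \cite{Quillen} and Suslin \cite{Suslin}, and there are two standard routes to results of this kind, see \cite{Lam}. The first combines Horrocks' theorem over local rings with Quillen's patching theorem and an induction on the number of variables. A concise matrix version is given in \cite{Dicks}. The second uses Hilbert's syzygy theorem to show that the module is stably free, and then completes unimodular rows to invertible matrices. Suslin did the completion with resultants. See \cite{CCDHKS} for a version with unimodular matrices, and \cite{Park} and \cite{AY} for completion over Laurent polynomials.

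Our observation is that the resultant argument does not need a stably free module to start from. It only needs the maximal minors of a basis over the field of fractions. So the first half of the second route can be dropped. In the second half, the completion of rows is replaced by the single formula \eqref{correction}. Apart from linear algebra, the algebraic input is unique factorization, the Nullstellensatz and two elementary properties of the Sylvester determinant.

Several ingredients are borrowed. The use of resultants that generate the unit ideal, and the chain of partial sums in the proof of Theorem \ref{factor}, come from Suslin's proof. The resultant of two maximal minors is used for unimodular matrices in \cite{CCDHKS}. Lemma \ref{move} is modelled on the substitution step of Suslin and Vaserstein, see \cite{Lam}. Separating monomials by weights is Kronecker's device, and turning a grading into a parameter is known as the Swan--Weibel trick. The link between exterior products and Serre's problem appears already in \cite{Lissner}. We have not found the resulting direct proof in the literature.

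The result we prove is R\o ysland's theorem in full. In Theorem \ref{main} we show that if the integer translates of two finite families of compactly supported functions form dual frames for a closed subspace $\K\subset L^2(\R^n)$, then $\K$ also has a pair of such families whose translates form bi-orthogonal dual frames.

\section{Frames, Laurent polynomials and resultants.}

\subsection{Frames.}
Let $G=\Z^n$ act on $L^2(\R^n)$ by $(\nu_g f)(x)=f(x-g)$. Inner products are linear in the first variable. We call $\zeta_1,\dots,\zeta_d$ a $G$-\textit{frame} for a closed subspace $\K$ if all the $\nu_g\zeta_i$ lie in $\K$ and there are $A,B>0$ with
$$
A\|f\|^2\leq\sum_{g,i}|\langle f,\nu_g\zeta_i\rangle|^2\leq B\|f\|^2,\qquad f\in\K.
$$
Two $G$-frames $\zeta_1,\dots,\zeta_d$ and $\tilde\zeta_1,\dots,\tilde\zeta_d$ for $\K$ are \textit{dual} if
\begin{equation}\label{dual}
f=\sum_{g,i}\langle f,\nu_g\tilde\zeta_i\rangle\nu_g\zeta_i=\sum_{g,i}\langle f,\nu_g\zeta_i\rangle\nu_g\tilde\zeta_i,\qquad f\in\K.
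\end{equation}
They are \textit{bi-orthogonal} if also $\langle\nu_g\zeta_i,\nu_h\tilde\zeta_j\rangle=\delta_{g,h}\delta_{i,j}$.

\subsection{Laurent polynomials.}
We write $\A=\C[z_1^{\pm1},\dots,z_n^{\pm1}]$ and $z^g=z_1^{g_1}\cdots z_n^{g_n}$. The ring $\A$ has unique factorization, and $cz^g$ is a unit whenever $c\in\C^\times$. Its field of fractions is denoted by $\F$. By the Nullstellensatz, a subset of $\A$ with no common zero in $(\C^\times)^n$ generates the unit ideal.

\subsection{Minors.}
Let $M$ be a $d\times r$ matrix and $W$ an $r\times d$ matrix over a commutative ring, where $1\leq r\leq d$. Their maximal minors are written $M_I$ and $W_I$, where $I$ runs over the $r$-element subsets of $\{1,\dots,d\}$. The Cauchy--Binet formula reads $\det(WM)=\sum_I W_IM_I$.

Let $W^{ij}$ be $W$ with its $j$th row replaced by the $i$th standard unit row. Expanding $\det(W^{ij}M)$ along row $j$ gives
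\begin{equation}\label{cramer}
\big(M\adj(WM)\big)_{ij}=\det(W^{ij}M),
\end{equation}
where $\adj$ is the adjugate. In particular, if $R$ is a subring that contains the entries of $W$ and the \textit{minors} $M_I$, then $M\adj(WM)$ has entries in $R$.

\subsection{Resultants.}
Let $R$ be a commutative ring and fix $m\geq1$. For $f,f'\in R[t]$ of degree at most $m$, let $\Res(f,f')\in R$ be their $2m\times2m$ Sylvester determinant. Its formation commutes with ring homomorphisms applied to the coefficients. We use the following facts, see \cite[IV.2 and IV.8]{Lang}:
\begin{enumerate}
\item[(R1)] $\Res(f,f')=\alpha f+\beta f'$ for some $\alpha,\beta\in R[t]$.
\item[(R2)] If $R$ has unique factorization, and $f,f'$ have degree exactly $m$ and no common irreducible factor in $R[t]$, then $\Res(f,f')\neq0$.
\end{enumerate}

\section{Idempotent matrices over $\A$.}
In this section $P$ is a $d\times d$ matrix over $\A$ with $P^2=P$, and $r\geq1$ is its rank over $\F$. Our aim is to factor $P$ through $\A^r$.

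\begin{lemma}\label{minors}
There is a $d\times r$ matrix $M$ over $\F$ whose columns form a basis for $P\F^d$, and whose minors $M_I$ lie in $\A$ and have no common zero in $(\C^\times)^n$.
\begin{proof}
Let the columns of $M$ be any basis, and rescale the first of them so that the $M_I$ lie in $\A$ and have greatest common divisor $1$. Write $P=MN$ with $N$ over $\F$. Since $MNM=PM=M$, we have $NM=1_r$.

Each product $M_IN_J$ is a minor of $P$, so it lies in $\A$. The denominator of $N_J$, in lowest terms, therefore divides every $M_I$, and so $N_J\in\A$. The identity $\sum_I N_IM_I=\det(NM)=1$ now excludes a common zero.
\end{proof}
\end{lemma}

We fix such an $M$ and look for a matrix $W$ over $\A$ such that $\det(WM)$ is a unit. To find it, we deform $M$ until this becomes obvious.

Choose $w\in\Z^n$ such that the integers $w\cdot g$ are distinct for the finitely many monomials $z^g$ that occur in the minors $M_I$. Let $k$ be the least of these integers and $k+m$ the greatest. Let $\widehat M$ be the matrix over $\F(t)$ obtained from $M$ by substituting $t^{w_j}z_j$ for each $z_j$ and dividing the first column by $t^k$. Its maximal minors
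$$
u_I(t)=t^{-k}M_I(t^{w_1}z_1,\dots,t^{w_n}z_n)
$$
lie in $\A[t]$ and have degree at most $m$. By the choice of $w$, each of their coefficients is zero or of the form $cz^g$ with $c\in\C^\times$. Hence
\begin{equation}\label{ends}
\text{some $u_I(0)$ is a unit, and some $u_J$ has a unit as its coefficient of $t^m$.}
\end{equation}
For an $r\times d$ matrix $W$ over $\A[t]$ we put
$$
\omega(W)=\det(W\widehat M)=\sum_I W_Iu_I\in\A[t].
$$
If $W$ has entries in $\A$ and $a\in\A$, then $\omega_a(W)\in\A$ denotes the value of $\omega(W)$ at $t=a$. Thus $\omega_1(W)=\det(WM)$. If the rows of $W$ are the unit rows indexed by $I$, then $\omega(W)=u_I$, so $\omega_0$ takes a unit value by \eqref{ends}. The next two lemmas will carry this value from $t=0$ to $t=1$.

\begin{lemma}\label{resultant}
For every $p\in(\C^\times)^n$ there is an $r\times d$ matrix $V$ over $\A[t]$ such that $\rho=\omega(V)$ lies in $\A$ and $\rho(p)\neq0$.
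\begin{proof}
If $m=0$, then some $u_I$ is a unit of $\A$, and we take $V$ with $\omega(V)=u_I$. Assume that $m\geq1$, and let $v_I\in\C[t]$ be obtained from $u_I$ by setting $z=p$. By \eqref{ends}, the largest degree of the $v_I$ is $m$, and $0$ is not a common root. By Lemma \ref{minors}, no $s\neq0$ is a common root either, because $v_I(s)=s^{-k}M_I(s^{w_1}p_1,\dots,s^{w_n}p_n)$.

Let $T$ be an $r\times d$ matrix of indeterminates and put $f=\sum_I T_Iv_I\in\C[T,t]$. Each $v_I$ is obtained from $f$ by specializing $T$, so $f$ has degree $m$ in $t$. We show that $f$ is irreducible, in the same way as one does for the determinant. Suppose $f=f_1f_2$. As $f$ has degree one in each row of $T$, each row occurs in exactly one factor. If row $i$ occurred in $f_1$ and row $j$ in $f_2$, then replacing row $j$ by row $i$ would make $f$ zero. This is impossible, since it leaves $f_1$ unchanged and only renames variables in $f_2$. So one factor contains all the rows. The other lies in $\C[t]$ and divides every $v_I$, so it is constant.

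Let $T'$ be $T$ with its first row replaced by new indeterminates, and put $f'=\sum_I T'_Iv_I$. The irreducible polynomial $f$ does not divide $f'$, since $f'$ does not involve the first row of $T$. By (R2), $\Res(f,f')$ is a non-zero polynomial in the entries of $T$ and $T'$. Choose complex values at which it does not vanish. This gives complex matrices $C$ and $C'$, equal outside their first rows $c$ and $c'$, such that
$$
\rho=\Res\big(\omega(C),\omega(C')\big)\in\A
$$
satisfies $\rho(p)\neq0$. By (R1), $\rho=\alpha\,\omega(C)+\beta\,\omega(C')$ with $\alpha,\beta\in\A[t]$. Let $V$ be $C$ with its first row replaced by $\alpha c+\beta c'$. Since $\omega$ is linear in the first row, $\omega(V)=\rho$.
\end{proof}
\end{lemma}

\begin{lemma}\label{move}
Let $V$ be an $r\times d$ matrix over $\A[t]$ such that $\rho=\omega(V)$ is a non-zero element of $\A$. If $a,b\in\A$ and $a-b\in\rho\A$, then every value of $\omega_b$ is a value of $\omega_a$.
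\begin{proof}
By \eqref{cramer}, the matrix $Q=\widehat M\adj(V\widehat M)$ has entries in $\A[t]$. For every $r\times d$ matrix $W$ over $\A$, we have
$$
VQ=\rho1_r\qquad\text{and}\qquad\det(WQ)=\rho^{r-1}\omega(W).
$$
These are identities over $\A[t]$, so we may substitute $a$ or $b$ for $t$. The entries of $Q(b)-Q(a)$ are divisible by $b-a$, hence by $\rho$. Therefore
\begin{equation}\label{correction}
W'=W+W\,\frac{Q(b)-Q(a)}{\rho}\,V(a)
\end{equation}
has entries in $\A$. Since $V(a)Q(a)=\rho1_r$, we get $W'Q(a)=WQ(b)$. Taking determinants and cancelling $\rho^{r-1}$ gives $\omega_a(W')=\omega_b(W)$.
\end{proof}
\end{lemma}

\begin{theorem}\label{factor}
There are a $d\times r$ matrix $X$ and an $r\times d$ matrix $Y$ over $\A$ such that $XY=P$ and $YX=1_r$.
\begin{proof}
The elements $\rho$ given by Lemma \ref{resultant} have no common zero. By the Nullstellensatz, finitely many of them satisfy $c_1\rho_1+\dots+c_l\rho_l=1$ with $c_j\in\A$. Put $a_j=c_1\rho_1+\dots+c_j\rho_j$, so that $a_0=0$, $a_l=1$ and $a_j-a_{j-1}\in\rho_j\A$. We know that $\omega_0$ takes a unit value. Applying Lemma \ref{move} to each pair $a_j,a_{j-1}$ shows that $\omega_1$ takes the same value. Hence there is a $W$ over $\A$ such that $\det(WM)$ is a unit.

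By \eqref{cramer}, the matrix $X=M(WM)^{-1}$ has entries in $\A$, and $WX=1_r$. Its columns form a basis for $P\F^d$, so $PX=X$ and $P=XY$ for some $Y$ over $\F$. Then $Y=WXY=WP$ has entries in $\A$, and $YX=WPX=WX=1_r$.
\end{proof}
\end{theorem}

\begin{remark}
The columns of $X$ form a basis for the module $P\A^d$, so we have reproved Swan's theorem for complex coefficients. The saving comes from allowing denominators in $M$. In the usual resultant argument, one must first produce a polynomial matrix whose maximal minors have no common zero, and this is the role of stable freeness. Here \eqref{cramer} shows that polynomial minors are enough, and Lemma \ref{minors} obtains them by removing a common factor.
\end{remark}

\section{Shift-invariant subspaces in $L^2(\R^n)$.}
Let $\Lambda$ be the space of compactly supported functions in $L^2(\R^n)$. We let $\A$ act on $\Lambda$ by $z^g\xi=\nu_g\xi$, and give $\A$ the involution $(\sum a_gz^g)^*=\sum\bar a_gz^{-g}$. As in \cite{Roy}, we use the bracket
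$$
\langle\xi,\xi'\rangle_\A=\sum_{g\in G}\langle\xi,\nu_g\xi'\rangle z^g,\qquad\xi,\xi'\in\Lambda.
$$
The sum is finite because the supports are compact. Shifting the index gives $\langle a\xi,b\xi'\rangle_\A=a\langle\xi,\xi'\rangle_\A b^*$ for monomials $a,b$, and hence for all $a,b\in\A$. If $\xi$ and $\xi'$ are columns of elements of $\Lambda$, then $\langle\xi,\xi'\rangle_\A$ denotes the matrix with entries $\langle\xi_i,\xi'_j\rangle_\A$. For matrices $S,S'$ over $\A$ of suitable sizes, we then have
\begin{equation}\label{bracket}
\langle S\xi,S'\xi'\rangle_\A=S\langle\xi,\xi'\rangle_\A(S')^*,
\end{equation}
where $*$ transposes a matrix and applies the involution to its entries.

The upper frame bound is automatic in $\Lambda$. Indeed, if $\xi$ vanishes outside a compact set $D$, then there is a $\kappa$ such that no point lies in more than $\kappa$ of the sets $D+g$. For every $f\in L^2(\R^n)$, the Cauchy--Schwarz inequality gives
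\begin{equation}\label{bessel}
\sum_g|\langle f,\nu_g\xi\rangle|^2\leq\|\xi\|^2\sum_g\int_{D+g}|f|^2\leq\kappa\|\xi\|^2\|f\|^2.
\end{equation}

\begin{theorem}[R\o ysland]\label{main}
Let $\K\subset L^2(\R^n)$ be a closed subspace with compactly supported dual $G$-frames $\zeta_1,\dots,\zeta_d$ and $\tilde\zeta_1,\dots,\tilde\zeta_d$. Then, for some $r\leq d$, the space $\K$ has compactly supported bi-orthogonal dual $G$-frames $\eta_1,\dots,\eta_r$ and $\tilde\eta_1,\dots,\tilde\eta_r$.
\begin{proof}
Arrange the given families in columns $\zeta$ and $\tilde\zeta$, and put $P=\langle\zeta,\tilde\zeta\rangle_\A$. Applying \eqref{dual} to each $\zeta_i$ gives $\zeta=P\zeta$. By \eqref{bracket}, $P=\langle P\zeta,\tilde\zeta\rangle_\A=P^2$. If $P=0$, then $\zeta=0$ and $\K=\{0\}$, and we take empty families. Otherwise, let $X$ and $Y$ be as in Theorem \ref{factor}, and define
$$
\eta=Y\zeta\qquad\text{and}\qquad\tilde\eta=X^*\tilde\zeta.
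$$
Their entries are finite linear combinations of translates of the given functions, so they lie in $\K\cap\Lambda$. By \eqref{bracket},
$$
\langle\eta,\tilde\eta\rangle_\A=YPX=(YX)^2=1_r,
$$
which says that $\langle\nu_g\eta_i,\nu_h\tilde\eta_j\rangle=\delta_{g,h}\delta_{i,j}$. Moreover, $X\eta=P\zeta=\zeta$, so the vectors $\nu_g\eta_i$ span a dense subspace of $\K$.

By \eqref{bessel}, the two new families have a common upper frame bound $B$. Therefore
$$
Lf=\sum_{g,i}\langle f,\nu_g\tilde\eta_i\rangle\nu_g\eta_i
$$
defines a bounded operator on $\K$. It fixes every $\nu_g\eta_i$, so $L=1$ and hence $L^*=1$. These are the two identities \eqref{dual} for $\eta$ and $\tilde\eta$. Finally, for $f\in\K$,
$$
\|f\|^4=|\langle Lf,f\rangle|^2\leq\sum_{g,i}|\langle f,\nu_g\tilde\eta_i\rangle|^2\sum_{g,i}|\langle f,\nu_g\eta_i\rangle|^2.
$$
Each of the two sums is at most $B\|f\|^2$, so each is at least $B^{-1}\|f\|^2$. Thus both families are $G$-frames for $\K$.
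\end{proof}
\end{theorem}

\end{document}
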